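\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newcommand{\qede}{\hspace*{\fill}$\Diamond$\medskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Rank two attractors and short uniform random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even moments of the five-step uniform random walk generate a period of the Hulek--Verrill pencil of Calabi--Yau threefolds. Candelas, de la Ossa, Elmi and van Straten found numerically that the members at $\varphi=-1/7$ and $\varphi=33\pm8\sqrt{17}$ are attractors of rank two, and that their middle cohomology is given by modular forms of weights two and four. We prove both assertions at all three points. The proof rests on the Fricke involution of the four-step walk, which we realize as an explicit correspondence. We also evaluate a series of five-step moments in terms of the three-step density.
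\end{abstract}

\maketitle

\section{Introduction}

A planar walk with unit steps $x_1,\dots,x_n\in\CC$ ends at squared distance
\[
F_n=(x_1+\dots+x_n)(x_1^{-1}+\dots+x_n^{-1})
\]
from its starting point. When the directions are independent and uniform, the distance has a density $p_n$ with even moments
\[
W_n(2k)=\sum_{a_1+\dots+a_n=k}\binom{k}{a_1,\dots,a_n}^2 .
\]
For $n=5$, the equation $\varphi F_5=1$ defines a pencil of Calabi--Yau threefolds studied by Hulek and Verrill \cite{HV}. Dividing by cyclic permutations of the steps gives smooth threefolds $X_\varphi$ whose third cohomology has Hodge numbers $1,1,1,1$. The series $\sum W_5(2k)\varphi^k$ is one of their periods.

Following Moore \cite{Moore}, one calls $\varphi$ an \emph{attractor point of rank two} if the plane $H^{3,0}\oplus H^{0,3}$ in $H^3(X_\varphi,\CC)$ is defined over $\QQ$. This condition, which comes from the theory of supersymmetric black holes, is overdetermined. Nevertheless, Candelas, de la Ossa, Elmi and van Straten \cite{COES} found three values that satisfy it to high numerical precision. At each of them they matched many Euler factors with a pair of newforms $f$, $g$ of weights $4$ and $2$. With the labels of \cite{LMFDB}, these are:
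\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\varphi & K=\QQ(\varphi) & f & g & \kappa\\ \hline
-1/7 & \QQ & \text{14.4.a.a} & \text{14.2.a.a} & 5/8\\
33\pm8\sqrt{17} & \QQ(\sqrt{17}) & \text{34.4.b.a} & \text{34.2.b.a} & 5/8\pm5/(4\sqrt{17})
\end{array}
\end{equation}
The last column is explained in Theorem \ref{thm:hodge}.

Our main results, Theorems \ref{thm:hodge} and \ref{thm:modular}, prove these two conjectures. At each of the three points,
\begin{gather*}
H^3(X_\varphi,\QQ)=A\oplus B,\qquad A_\CC=H^{3,0}\oplus H^{0,3},\qquad B_\CC=H^{2,1}\oplus H^{1,2},\\
H^3_{\text{\'et}}(X_{\varphi,\overline K},\overline\QQ_\ell)\cong\bigl(\rho_f\oplus\rho_g(-1)\bigr)\big|_{G_K}
\quad\text{for every prime $\ell$}.
\end{gather*}
Moreover $B$ is supported on a divisor, as the generalized Hodge conjecture predicts. In Theorem \ref{thm:series} the same method gives
\[
\sum_{k=0}^\infty\bigl(8\sqrt{17}\,k+5\sqrt{17}-10\bigr)W_5(2k)\bigl(\sqrt{17}-4\bigr)^{2k+2}
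=5\,p_3\bigl(\sqrt{17}-4\bigr).
\]

We take two ideas from Borwein, Straub, Wan and Zudilin \cite{BSWZ}: a walk can be studied by adding one step to a shorter walk, and the four-step walk is modular. Modularity gives the four-step walk a symmetry $F_4\mapsto64/F_4$, which survives the addition of a fifth step exactly at the points \eqref{eq:table}. Since the five steps are interchangeable, a certain rational $3$-form is exact for every $\varphi$. At the three points the symmetry produces a second exact form, and the two together force the splitting.

Section \ref{sec:X} collects general facts on $X_\varphi$. Sections \ref{sec:F3}, \ref{sec:F4} and \ref{sec:F5} treat three, four and five steps in turn and end with the attractor property. Modularity is proved in Section \ref{sec:mod} and the series evaluation in Section \ref{sec:series}.

The rational point has a longer history than the other two. Its modularity was essentially conjectured by Meyer and Verrill and is taken up by Dummigan \cite{Dum}. A recent preprint of Xiao and Wu \cite{XW} concerns the rational Hodge splitting of a Hulek--Verrill threefold. We therefore claim no priority at $\varphi=-1/7$, which we include because one proof covers all cases. At $\varphi=33\pm8\sqrt{17}$ we know of no earlier proof of either conjecture. An attractor in a different, hypergeometric, pencil is treated by Chen and Scheidegger \cite{CS}. None of these works is used below. The further prediction of \cite{COES} that the periods of $A$ are given by critical $L$-values of $f$ is not proved here.

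\section{The threefolds $X_\varphi$}\label{sec:X}

Put $t=1/\varphi$ and assume that
\[
\Delta=t(t-1)(t-9)(t-25)\ne0 .
\]
Let $T_n=\Gm^n/\Gm$, with invariant form $\nu_n=\bigwedge_{i=2}^n\md\log(x_i/x_1)$. Let $Z_t\subset T_5$ be the hypersurface $F_5=t$, and let $\Omega_t$ be the $3$-form on $Z_t$ determined by $\Omega\wedge\md F_5=\nu_5$.

With a sixth variable, $Z_t$ becomes the complete intersection
\begin{equation}\label{eq:ci}
x_1+\dots+x_6=0,\qquad x_1^{-1}+\dots+x_5^{-1}+tx_6^{-1}=0
\end{equation}
in $T_6$. Let $Y_t$ be its closure in the permutohedral toric variety. The group $S_5$ acts on $Y_t$, and we write $C_5$ for the subgroup of cyclic permutations.

\begin{lemma}\label{lem:model}
The family $Y_t$ is smooth and projective over $\mathbb Z[t,1/\Delta]$, and $C_5$ acts freely on every fibre. The boundary $Y_t\setminus Z_t$ has cohomology of even weights only, and it has $50q^2+40q+20$ points over $\FF_q$.
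\end{lemma}

\begin{proof}
The torus orbits are the products $T_{|I_1|}\times\dots\times T_{|I_r|}$, indexed by ordered partitions $(I_1,\dots,I_r)$ of $\{1,\dots,6\}$. On the open orbit, the differentials of \eqref{eq:ci} are dependent only if $x_1^2=\dots=x_5^2$. This forces $t\in\{1,9,25\}$.

If $r\ge2$, the first equation retains the terms indexed by $I_1$ and the second those indexed by $I_r$. There are no solutions if one of these blocks is a singleton. Otherwise the equations cut out, transversally, the product of a torus and two complements of hyperplane arrangements. This proves smoothness and the claim on weights.

An end block of size $2$, $3$, $4$ contributes $1$, $q-2$, $q^2-3q+3$ points respectively. The boundary therefore has
\[
30(q^2-3q+3)+20(q-2)^2+120(q-2)+90(q+1)
\]
points, as claimed.

A partition with $r\ge2$ that is fixed by $C_5$ has $\{6\}$ as an end block. A fixed point in the open orbit has $x_1=\dots=x_5$, so that $t=25$. Hence the action is free.
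\end{proof}

By adjunction $Y_t$ is a Calabi--Yau threefold with holomorphic form $\Omega_t$. Birational Calabi--Yau threefolds have the same $H^3$ \cite{Kollar}, so the choice of model does not matter. We set
\[
X_\varphi=Y_t/C_5,\qquad H_t=H^3(X_\varphi,\QQ)=H^3(Y_t,\QQ)^{C_5}.
\]
The further quotient by $x_i\mapsto1/x_i$ considered in \cite{COES} has the same $H^3$.

We quote two facts from \cite{HV,COES}.
\begin{itemize}
\item The threefold $Y_t$ has Betti numbers $b_1=0$, $b_2=45$, $b_3=12$.
\item The space $H_t$ has Hodge numbers $1,1,1,1$. With $\theta=\varphi\,\md/\md\varphi$, the periods of $t\Omega_t$ span the solutions of the operator
\begin{align}\label{eq:PF}
\theta^4&-\varphi(35\theta^4+70\theta^3+63\theta^2+28\theta+5)\\
&+\varphi^2(\theta+1)^2(259\theta^2+518\theta+285)-225\varphi^3(\theta+1)^2(\theta+2)^2.\nonumber
\end{align}
\end{itemize}
Let $\nabla$ be the Gauss--Manin derivative with respect to $t$. The coefficient of $\theta^4$ in \eqref{eq:PF} is $(1-\varphi)(1-9\varphi)(1-25\varphi)$, so the Wronskian does not vanish when $\Delta\ne0$. Thus
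\begin{equation}\label{eq:basis}
\Omega_t,\ \nabla\Omega_t,\ \nabla^2\Omega_t,\ \nabla^3\Omega_t
\quad\text{form a basis of }H_t\otimes\CC .
\end{equation}
In particular $S_5$ acts on $H_t$ by the sign character, as it does on $\nu_5$.

We also note that $H^2(Y_t)$ is spanned by the boundary divisors, which are defined over $\QQ(t)$. Indeed, \eqref{eq:ci} is a nondegenerate complete intersection with Newton polytopes of full dimension. The Lefschetz theorem of \cite[\S6]{DK} then gives $H^2(Z_t)\cong H^2(T_6)$. This group has weight $4$, so $H^2(Y_t)$ restricts to zero on $Z_t$.

\subsection{Cohomology at the generic point}

Let $K\subset\CC$ be a number field with absolute Galois group $G_K$. For a threefold $Y$ over $K$ put
\[
\cH(Y)=\varinjlim_U H^3(U(\CC),\QQ),
\]
where $U$ runs over the dense open subsets defined over $K$. By comparison with \'etale cohomology, $G_K$ acts on $\cH(Y)_\ell$. Here and below, the subscript $\ell$ means $\otimes\,\QQ_\ell$.

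A rational $3$-form $\omega$ has a class in $\cH(Y)\otimes\CC$. We write $\omega\sim0$ if this class vanishes. We write $\langle\omega\rangle$ for the smallest subspace of $\cH(Y)$ whose complexification contains it.

\begin{lemma}\label{lem:generic}
\textup{(a)} A dominant, generically finite rational map $\pi\colon Y'\dashrightarrow Y$ over $K$ induces an injection $\pi^*\colon\cH(Y)\to\cH(Y')$. It is $G_K$-equivariant after tensoring with $\QQ_\ell$, and $\pi^*\langle\omega\rangle=\langle\pi^*\omega\rangle$.

\textup{(b)} Let $Y$ be smooth and projective, and let $N$ be the kernel of $H^3(Y,\QQ)\to\cH(Y)$. Then $N$ is the image of a Gysin map $H^1(\widetilde D,\QQ)(-1)\to H^3(Y,\QQ)$, where $\widetilde D$ desingularizes a divisor defined over $K$. In particular, $N$ is a Hodge substructure with types $(2,1)$ and $(1,2)$ only.
\end{lemma}

\begin{proof}
Over small enough open sets $\pi$ is a finite covering, so $\pi^*$ is injective by transfer. The rest of (a) is functoriality and linear algebra.

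Since $H^3(Y,\QQ)$ has finite dimension, $N$ is the kernel of restriction to the complement of a single divisor. This kernel is the Gysin image by \cite[Cor.~8.2.8]{Deligne}.
\end{proof}

We call the values $t=-7$ and $t=33\pm8\sqrt{17}$ \emph{special}. They are the reciprocals of the points \eqref{eq:table}, and for them we take $K=\QQ(t)$. If $t=-7$, then $\Delta=2^{12}\cdot7$. Otherwise $t^2-66t+1=0$, and the four factors of $\Delta$ have norms $1$, $-2^6$, $-2^9$, $-2^{10}$. So $Y_t$ has good reduction at every prime $\fp\nmid2t$ of $K$.

\section{The polynomial $F_3$}\label{sec:F3}

Let $E_t^\circ\subset T_3$ be the curve $F_3=t$. Adding six rational points gives the plane cubic $E_t$, which is an elliptic curve.

\begin{lemma}\label{lem:E}
For special $t$, the curve $E_t$ is semistable over $K$ and has good reduction at all $\fp\nmid2t$.
\end{lemma}

\begin{proof}
Normalize $x_1+x_2+x_3=1$. The functions $r_i=1-1/x_i$ have sum $3-t$ and product $1-t$. Hence $X=-r_1r_2/4$ and $Y=-r_1^2r_2/8$ give the model
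\[
Y^2+eXY+\varepsilon Y=X^3,\qquad \varepsilon=\frac{t-1}8,\quad e=4\varepsilon-1 .
\]
Here $\varepsilon\in\{-1,\,4\pm\sqrt{17}\}$ is a unit. The discriminant is
\[
\varepsilon^3(e^3-27\varepsilon)=\varepsilon^3t^2(t-9)/8,
\]
and its prime factors divide $2t$. Modulo such a prime we have $e^3\equiv27\varepsilon\not\equiv0$. Therefore $c_4=e(e^3-24\varepsilon)\equiv3e\varepsilon\not\equiv0$, and the reduction is multiplicative.
\end{proof}

Hulek and Verrill \cite{HV} showed that this curve accounts for the rest of $H^3(Y_t)$. We include a short proof of the form we need. Write $\tr_\fp$ for the trace of geometric Frobenius, and put $a_\fp(E_t)=\tr_\fp H^1(E_t)_\ell$.

\begin{lemma}\label{lem:count}
Let $t$ be special and let $\fp\nmid2t\ell$ have norm $q$. Then
\begin{align}
\#Y_t(\FF_q)&=q^3+45q^2+45q+1-\tr_\fp H_{t,\ell}-4q\,a_\fp(E_t),\label{eq:countY}\\
\#Z_t(\FF_q)&=q^3-5q^2+5q-19-\tr_\fp H_{t,\ell}-4q\,a_\fp(E_t).\label{eq:countZ}
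\end{align}
\end{lemma}

\begin{proof}
Let $\tau$ be the transposition of $x_4$ and $x_5$. Normalize $x_1+\dots+x_5=1$ and put $y=x_4x_5$. Then $Z_t/\tau$ is the hypersurface
\[
1-x_1-x_2-x_3=y\,(t-x_1^{-1}-x_2^{-1}-x_3^{-1})
\]
in $\Gm^4$. Let $P_1,P_2\subset\Gm^3$ be the zero sets of the left side and of the coefficient of $y$. Both are isomorphic to complements of line arrangements, and $P_1\cap P_2=E_t^\circ$. In the Grothendieck ring of varieties,
\[
[Z_t/\tau]=[\Gm^3]-[P_1]-[P_2]+[E_t^\circ]\,[\mathbb A^1].
\]
Take compactly supported cohomology and compare the parts of weight $3$. The boundary contributes nothing, by Lemma \ref{lem:model}. So $M=H^3(Y_t)_\ell^{\tau}$ has the same semisimplification as $H^1(E_t)_\ell(-1)$.

The orthogonal complement of $H_{t,\ell}$ has dimension $8$ and no $C_5$-invariants. It contains $M$, because $\tau=-1$ on $H_t$. The only irreducible representations of $S_5$ without $C_5$-invariants are the two of dimension $4$, and their $\tau$-invariants have dimensions $3$ and $1$. Since $\dim M=2$, only the latter occurs. The complement is thus $M^{\oplus4}$ as a Galois module.

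The Lefschetz trace formula now gives \eqref{eq:countY}, and subtracting the boundary gives \eqref{eq:countZ}.
\end{proof}

\begin{example}[The prime $3$]\label{ex:three}
Let $\fp=(3)$, and let $N_n$ be the number of solutions of $F_n=t$ in $T_n(\FF_q)$.

If $t=-7$, then $q=3$ and $F_n=(\sum x_i)^2$ is a square, whereas $t$ is not. So $N_3=N_5=0$.

If $t$ is quadratic, then $q=9$ and $t^2=-1$ in $\FF_9$. The Kloosterman sums $\Kl(m)=\sum_{x\ne0}e^{2\pi i\operatorname{Tr}(x+m/x)/3}$ take the values
\[
5,\ 2,\ -1,\ -4,\ 2\qquad\text{at}\qquad m=1,\ -1,\ \pm t,\ 1\pm t,\ -1\pm t .
\]
Detecting the conditions $\sum x_i=1$ and $\sum x_i^{-1}=t$ by characters gives
\begin{align*}
81N_n&=8^n-2(-1)^n+\sum_{m\ne0}\Kl(m)^n\Kl(mt)\\
&=8^n-5^n-2(-4)^n-3\cdot2^n+5(-1)^n .
\end{align*}
So $N_3=6$ and $N_5=390$.

In both cases $a_\fp(E_t)=q+1-(N_3+6)=-2$. By \eqref{eq:countZ}, $\tr_\fp H_{t,\ell}$ equals $2$ in the rational case and $32$ in the quadratic case.
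\qede
\end{example}

\section{The polynomial $F_4$}\label{sec:F4}

From now on $s=F_4$. In the modular parametrization of $p_4$ given in \cite[\S4]{BSWZ}, the squared distance is
\[
s=-64\left(\frac{\eta(2\tau)\eta(6\tau)}{\eta(\tau)\eta(3\tau)}\right)^{6}.
\]
The Fricke involution $\tau\mapsto-1/(6\tau)$ sends $s$ to $64/s$. The same symmetry appears in \cite[\S7]{BSWZ} as the relation $W_4(2k-1)=64^kW_4(-2k-1)$. We need it in algebraic form. Put
\[
G(s,u,v)=u(1-u)\,v(1-v)\,(16s-s^2u-64v),
\]
and observe that
\begin{equation}\label{eq:Gsym}
G(64/s,v,u)=\frac{64}{s^2}\,G(s,u,v).
\end{equation}
The next lemma is an algebraic version of the classical reduction of the face-centred cubic lattice integral to elliptic integrals; compare \cite{Iwata}.

\begin{lemma}\label{lem:four}
On the double cover $\Gm^3\to T_4$ given by
\[
(\alpha,\beta,\gamma)\mapsto(1:\beta\gamma:\gamma\alpha:\alpha\beta)
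\]
there are rational functions $u,v,w_0$, defined over $\QQ$, such that
\[
w_0^2=G(s,u,v),\qquad \nu_4=\frac{\md s\wedge\md u\wedge\md v}{w_0}.
\]
\end{lemma}

\begin{proof}
Let $a=(\alpha+\alpha^{-1})/2$ and $a'=(\alpha-\alpha^{-1})/2$, and define $b,b',c,c'$ likewise from $\beta,\gamma$. Then $s=4m$ with $m=1+ab+bc+ca$. Put $k=2-2c-m$ and
\[
u=\frac{2(a+c)(1+b)}{m(1+a)},\qquad v=1-c^2,\qquad
w_0=\frac{8c(a+c)k\,a'b'c'}{m(1+a)^2}.
\]
We have
\[
m(1+a)-2(a+c)(1+b)=(1-a)k,
\]
and the same identity holds with $a$ and $b$ exchanged. Also $16s-64v=64(a+c)(b+c)$. It follows that
\begin{equation}\label{eq:factors}
1-u=\frac{(1-a)k}{m(1+a)},\qquad
16s-s^2u-64v=-\frac{32(a+c)(1-b)k}{1+a}.
\end{equation}
Multiplying out, and using $a'^2=a^2-1$ and its analogues, we find $G=w_0^2$.

In the coordinates $(m,a,c)$, the first formula in \eqref{eq:factors} gives $\partial u/\partial a=2k/(m(1+a)^2)$. Since $\md m\wedge\md a\wedge\md c=-(a+c)\,\md a\wedge\md b\wedge\md c$, we obtain
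\[
\md s\wedge\md u\wedge\md v
=\frac{16c(a+c)k}{m(1+a)^2}\,\md a\wedge\md b\wedge\md c
=2w_0\,\frac{\md\alpha}{\alpha}\wedge\frac{\md\beta}{\beta}\wedge\frac{\md\gamma}{\gamma}
=w_0\,\nu_4 .\qedhere
\]
\end{proof}

\section{The polynomial $F_5$}\label{sec:F5}

We now add the fifth step. Write $F=F_5$ and $D_i=x_i\,\partial/\partial x_i$, and put $z=D_5F$. With $y=x_5(x_1^{-1}+\dots+x_4^{-1})$ we have $F=s+1+y+s/y$ and $z=y-s/y$. Hence
\begin{equation}\label{eq:z}
D_5z=F-s-1,\qquad z^2=(F-s-1)^2-4s .
\end{equation}
On $Z_t$ this gives
\[
\Omega_t=\frac{\nu_4}{z},\qquad z^2=Q_t(s):=s^2-2(t+1)s+(t-1)^2 .
\]
Where $z\ne0$ the projection $Z_t\to T_4$ is \'etale, so we may differentiate in $t$ with $x_1,\dots,x_4$ fixed. On that open set, therefore,
\begin{equation}\label{eq:GM}
\nabla\Omega_t\quad\text{is represented by}\quad\frac{s+1-t}{Q_t(s)}\,\Omega_t .
\end{equation}

The symmetry of Section \ref{sec:F4} acts on polynomials of degree at most $2$ by
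\[
R^*(s)=\frac{s^2}{64}\,R\left(\frac{64}{s}\right).
\]
It singles out exactly the special values.

\begin{lemma}\label{lem:special}
Let $t,t'\notin\{0,1,9,25\}$. Then $Q_{t'}^*$ is proportional to $Q_t$ if and only if $t=t'=-7$ or $\{t,t'\}=\{33\pm8\sqrt{17}\}$. In these cases $Q_{t'}^*=\varepsilon'^2Q_t$, where $\varepsilon'=(t'-1)/8$.
\end{lemma}

\begin{proof}
With $\varepsilon=(t-1)/8$ we have
\[
Q_t=s^2-4(4\varepsilon+1)s+64\varepsilon^2,\qquad
Q_{t'}^*=\varepsilon'^2s^2-4(4\varepsilon'+1)s+64 .
\]
These are proportional exactly when $\varepsilon\varepsilon'=\pm1$ and $4\varepsilon'+1=\varepsilon'^2(4\varepsilon+1)$. The upper sign gives $\varepsilon=\varepsilon'=\pm1$, so $t=t'=-7$, the value $9$ being excluded. The lower sign gives $\varepsilon'^2-8\varepsilon'-1=0$, so $\{\varepsilon,\varepsilon'\}=\{4\pm\sqrt{17}\}$.
\end{proof}

For special $t$, we let $t'$ denote the partner given by this lemma.

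\begin{lemma}\label{lem:corr}
Let $t$ be special.

\textup{(a)} If $\deg R\le2$ and $(R/Q_{t'})\,\Omega_{t'}\sim0$, then $(R^*/Q_t)\,\Omega_t\sim0$.

\textup{(b)} If $\langle\Omega_t\rangle_\ell$ is stable under $G_K$, then so is $\langle\Omega_{t'}\rangle_\ell$, and the two representations are isomorphic.
\end{lemma}

\begin{proof}
Let $\Sigma_t$ be the threefold $w^2=Q_t(s)G(s,u,v)$, with the form $\omega_t=\md s\wedge\md u\wedge\md v/w$. Let $\widetilde Z_t$ be the pullback to $Z_t$ of the double cover in Lemma \ref{lem:four}. Setting $w=zw_0$ defines a rational map $\widetilde Z_t\dashrightarrow\Sigma_t$. It preserves $s$ and pulls $\omega_t$ back to $\Omega_t$, so it is dominant and generically finite.

By \eqref{eq:Gsym} and Lemma \ref{lem:special},
\[
\iota(s,u,v,w)=\left(\frac{64}{s},\,v,\,u,\,\frac{64\varepsilon'w}{s^2}\right)
\]
is a birational map from $\Sigma_t$ to $\Sigma_{t'}$. It satisfies
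\[
\iota^*\omega_{t'}=\frac{\omega_t}{\varepsilon'},\qquad
\iota^*\frac{R}{Q_{t'}}=\frac{R^*}{\varepsilon'^2Q_t}.
\]
All maps in the chain
\[
Z_t\longleftarrow\widetilde Z_t\dashrightarrow\Sigma_t\dashrightarrow\Sigma_{t'}\dashleftarrow\widetilde Z_{t'}\longrightarrow Z_{t'}
\]
are defined over $K$. Both claims follow by applying Lemma \ref{lem:generic}(a) to each of them.
\end{proof}

Next we use the fact that the fifth step is interchangeable with the others.

\begin{lemma}\label{lem:exact}
Let $R_t(s)=s^2-(t-3)s+4(t-1)$. For every $t$ with $\Delta\ne0$, the form $(R_t/Q_t)\,\Omega_t$ is the differential of a rational $2$-form on $Z_t$.
\end{lemma}

\begin{proof}
Let $P=\sum x_i$ and $\bar P=\sum x_i^{-1}$, with sums over $1\le i\le5$, and put $g_i=x_i\bar P+P/x_i$. Then $\sum g_i=2F$ and $g_5=F-s+1$. For $i\le4$ consider the vector field
\[
\xi_i=\frac{x_i-x_5}{x_i+x_5}\,(D_i+D_5)
\]
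on $T_5$. Its divergence with respect to $\nu_5$ is zero, because $D_i+D_5$ annihilates $x_i/x_5$. Moreover
\[
\xi_iF=(x_i-x_5)\left(\bar P-\frac{P}{x_ix_5}\right)=g_i-g_5 .
\]
Summing over $i$ gives $2F-5g_5=-(3F-5s+5)$. Therefore
\[
\xi=\xi_1+\dots+\xi_4+\frac{3F-5s+5}{z}\,D_5
\]
satisfies $\xi F=0$ and is tangent to $Z_t$. By \eqref{eq:z}, its divergence along $Z_t$ is
\[
\dv\xi=3-\frac{(3t-5s+5)(t-s-1)}{Q_t(s)}=-\frac{2R_t(s)}{Q_t(s)} .
\]
The Lie derivative of the relation $\Omega\wedge\md F=\nu_5$ shows that $L_\xi\Omega_t=(\dv\xi)\,\Omega_t$. Since $\Omega_t$ has top degree, Cartan's formula gives $L_\xi\Omega_t=\md(i_\xi\Omega_t)$.
\end{proof}

\begin{remark}
The divisors $x_i+x_5=0$, along which the $\xi_i$ have poles, are elliptic ruled surfaces of the kind used in \cite{HV}. That a permutation symmetry splits off an elliptic curve along its fixed locus is also the theme of \cite{COKM}. By itself this does not split $H_t$. The new step is to combine it with Lemma \ref{lem:corr}.
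\qede
\end{remark}

\begin{theorem}\label{thm:hodge}
The points $\varphi=-1/7$ and $\varphi=33\pm8\sqrt{17}$ are attractor points of rank two. More precisely, for $t=1/\varphi$ there is an orthogonal decomposition $H_t=A_t\oplus B_t$ over $\QQ$ with
\[
A_t\otimes\CC=H^{3,0}\oplus H^{0,3},\qquad B_t\otimes\CC=H^{2,1}\oplus H^{1,2},
\]
and $B_t$ consists of the classes supported on a divisor. The line $H^{2,1}$ is spanned by $(\theta+\kappa)(t\Omega_t)$, with $\kappa$ as in \eqref{eq:table}.
\end{theorem}

\begin{proof}
Put $\psi=(t\nabla+1-\kappa)\Omega_t$, so that $(\theta+\kappa)(t\Omega_t)=-t\psi$. By \eqref{eq:basis}, $\psi\ne0$. By \eqref{eq:GM}, $\psi$ is represented on an open set by $(L/Q_t)\,\Omega_t$, where
\[
L=t(s+1-t)+(1-\kappa)Q_t .
\]
We claim that $L$ is a linear combination of $R_t$ and $R_{t'}^*$.

For $t=-7$ we have $R_t=s^2+10s-32$ and $R_{t'}^*=-\frac12s^2+10s+64$, and
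\[
L=\tfrac38s^2-\tfrac52s-32=\tfrac16R_t-\tfrac5{12}R_{t'}^* .
\]

For $t=33+8\delta$ with $\delta^2=17$, we have $\varphi=t'=33-8\delta$ and $8\delta\kappa=5\delta-10$. Put $\varepsilon=4+\delta$, so that $t=\varepsilon^2=8\varepsilon+1$. Then
\begin{align*}
8\delta L&=(3\delta+10)s^2-(100\delta+408)s-64\varepsilon(11\delta+45),\\
R_t&=s^2-(8\delta+30)s+32\varepsilon,\\
tR_{t'}^*&=-\tfrac12\varepsilon s^2+(24\delta+98)s+64\varepsilon^2,
\end{align*}
and comparing coefficients gives
\begin{equation}\label{eq:relation}
8\delta L=-2(\delta+5)R_t-10\,tR_{t'}^* .
\end{equation}
This proves the claim.

Lemma \ref{lem:exact} gives $(R_t/Q_t)\,\Omega_t\sim0$. The same lemma at $t'$, followed by Lemma \ref{lem:corr}(a), gives $(R_{t'}^*/Q_t)\,\Omega_t\sim0$. Hence $\psi\in N\otimes\CC$, where $N\subset H^3(Y_t,\QQ)$ is as in Lemma \ref{lem:generic}(b).

It follows that $B_t=H_t\cap N$ is a nonzero rational Hodge substructure with types $(2,1)$ and $(1,2)$ only. Since $h^{2,1}(H_t)=1$, its complexification is $H^{2,1}\oplus H^{1,2}$. We take $A_t$ to be its orthogonal complement in $H_t$. Finally, $\psi\in H^{3,0}\oplus H^{2,1}$ by Griffiths transversality, so $\psi$ spans $H^{2,1}$.
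\end{proof}

\begin{remark}
In the language of special geometry, $\kappa/\varphi$ is the derivative of the K\"ahler potential. At $\varphi=-1/7$ it equals $-35/8$, the value found numerically in \cite{COES}.
\qede
\end{remark}

\section{Modularity of $X_\varphi$}\label{sec:mod}

Let $t$ be special. The space $B_{t,\ell}$ is the kernel of $H_{t,\ell}\to\cH(Y_t)_\ell$, so it is stable under $G_K$. Its orthogonal complement $A_{t,\ell}$ is then stable as well. The cup product shows that both have determinant $\QQ_\ell(-3)$.

We control the bad primes by reducing modulo $5$; for congruences modulo $5$ in this pencil, compare \cite{COES,Dum}.

\begin{lemma}\label{lem:unip}
The inertia group at each prime dividing $2t$ acts unipotently on $A_{t,5}$ and on $B_{t,5}$.
\end{lemma}

\begin{proof}
Since $C_5$ acts freely, $\#Y_t(\FF_q)$ is divisible by $5$. So \eqref{eq:countY} gives
\[
\tr_\fp H_{t,5}\equiv1+q^3+q\,a_\fp(E_t)\pmod5
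\]
for all $\fp\nmid10t$. By Chebotarev's theorem, the representations
\[
H_{t,5}\qquad\text{and}\qquad\QQ_5\oplus\QQ_5(-3)\oplus H^1(E_t)_5(-1)
\]
have congruent traces on all of $G_K$. Their dimension is less than $5$, so by Newton's identities their characteristic polynomials are congruent too.

Let $\sigma$ lie in an inertia group at a prime dividing $2t$. By Lemma \ref{lem:E}, it is unipotent on the second representation. Its eigenvalues on $H_{t,5}$ are roots of unity by Grothendieck's monodromy theorem. They reduce to $1$, so their orders are powers of $5$. Each is an eigenvalue on one of the planes $A_{t,5}$, $B_{t,5}$, and so has degree at most $2$ over $\QQ_5$. As $[\QQ_5(\zeta_5):\QQ_5]=4$, all of them equal $1$.
\end{proof}

For a newform $h$ of weight $k$ and character $\chi$, let $\rho_h$ be the $\ell$-adic representation in which geometric Frobenius at a good prime $p$ has characteristic polynomial $X^2-a_p(h)X+\chi(p)p^{k-1}$. Let $\chi_{17}$ be the quadratic character of conductor $17$. We use the following results.
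\begin{enumerate}
\item[(M1)] Elliptic curves over $\QQ$ and over real quadratic fields are modular \cite{BCDT,FLS}.
\item[(M2)] Let $\ell\ge5$. Let $\rho\colon G_\QQ\to\mathrm{GL}_2(\overline\QQ_\ell)$ be continuous, irreducible, odd, unramified almost everywhere, and de Rham at $\ell$ with distinct Hodge--Tate weights. Then $\rho$ is a Tate twist of some $\rho_h$. This is \cite[Thm.~1.0.4]{Pan}, which completes work of Skinner--Wiles, Kisin, Emerton and others.
\item[(M3)] Away from $\ell$, the level of $h$ is the conductor of $\rho_h$ \cite{Carayol}. The level is prime to $\ell$ if $\rho_h$ is crystalline at $\ell$ \cite{Saito}.
\end{enumerate}
We also use these entries of the tables \cite{LMFDB}.
\begin{enumerate}
\item[(T1)] With trivial character and level dividing $14$, the only newform of weight $2$ is 14.2.a.a, and the only one of weight $4$ with $a_3=8$ is 14.4.a.a.
\item[(T2)] The space of Hilbert cusp forms over $\QQ(\sqrt{17})$ of parallel weight $2$, trivial character and level $(2)$ has dimension one. It is spanned by the base change of 34.2.b.a.
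\item[(T3)] The only newforms of weight $4$, character $\chi_{17}$ and level dividing $34$ with $a_3^2=-4$ are the two conjugate forms 34.4.b.a.
\end{enumerate}

\begin{theorem}\label{thm:modular}
Let $\varphi$, $K$, $f$, $g$ be as in \eqref{eq:table}, and let $t=1/\varphi$. For every prime $\ell$ we have, over $\overline\QQ_\ell$,
\[
A_{t,\ell}\cong\rho_f|_{G_K},\qquad
B_{t,\ell}\cong H^1(E_t)_\ell(-1)\cong\rho_g(-1)|_{G_K}.
\]
\end{theorem}

\begin{proof}
We begin with $B_t$. Let $J/K$ be the product of the Albanese varieties of the geometric components of $\widetilde D$ in Lemma \ref{lem:generic}(b). The Gysin map, followed by averaging over $C_5$, is a surjection $H^1(J,\QQ)(-1)\to B_t$. It respects Hodge structures and the $\ell$-adic Galois actions. Its dual picks out a Hodge substructure of rank two in $H_1(J,\QQ)$, and hence an elliptic curve $E'\subset J_{\overline K}$. The Tate module of $E'$ is stable under $G_K$, so $E'$ is defined over $K$. Thus $B_{t,\ell}\cong H^1(E')_\ell(-1)$ for all $\ell$.

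The curve $E'$ has good reduction at $\fp\nmid2t$ because $Y_t$ does. It is semistable by Lemma \ref{lem:unip}. So its conductor divides $14$ in the rational case and $(2)$ in the quadratic case. The same is true of $E_t$ by Lemma \ref{lem:E}. Now (M1), (T1) and (T2) give the assertion on $B_{t,\ell}$.

Together with \eqref{eq:countZ}, this shows that $\tr_\fp A_{t,\ell}$ is an integer independent of $\ell$. At $\fp=(3)$ we have $\tr_\fp B_{t,5}=-2q$, so Example \ref{ex:three} gives
\begin{equation}\label{eq:trA}
\tr_{(3)}A_{t,5}=8\quad(K=\QQ),\qquad \tr_{(3)}A_{t,5}=50\quad(K=\QQ(\sqrt{17})).
\end{equation}

Each $A_{t,\ell}$ is absolutely irreducible. Otherwise it would contain a Hodge--Tate character of $G_K$. Since $K$ is totally real, such a character is an integer power of the cyclotomic character times a character of finite order. It would have even weight, whereas $A_{t,\ell}$ is pure of weight $3$. By Chebotarev's theorem, it therefore suffices to identify $A_{t,5}$.

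This representation is crystalline at $5$, with the Hodge--Tate weights of a form of weight $4$. Its determinant shows that it is odd. If $t=-7$, then (M2), (M3) and Lemma \ref{lem:unip} show that it comes from a newform of weight $4$, trivial character and level dividing $14$. By \eqref{eq:trA} and (T1), this form is $f$.

Now let $K=\QQ(\sqrt{17})$. The plane $A_t$ injects into $\cH(Y_t)$. Its image is $\langle\Omega_t\rangle$, because $\Omega_t$ and its complex conjugate span $A_t\otimes\CC$. The same holds at $t'$, so Lemma \ref{lem:corr}(b) gives
\[
A_{t,5}\cong A_{t',5}.
\]
On the other hand, $Y_{t'}$ is the Galois conjugate of $Y_t$. Conjugation respects both the $C_5$-invariants and the restriction to the generic point. Hence $A_{t',5}$ is the conjugate of $A_{t,5}$ by an element of $G_\QQ\setminus G_K$.

Thus $A_{t,5}$ is absolutely irreducible and isomorphic to its conjugate. Since $G_\QQ/G_K$ is cyclic, it extends to a representation $\rho\colon G_\QQ\to\mathrm{GL}_2(\overline\QQ_5)$. The field $K$ is real and ramified only at $17$. So $\rho$ is odd, crystalline at $5$, unramified outside $2$, $5$, $17$, and unipotent on inertia at $2$. By (M2) and (M3), $\rho=\rho_h$ for a newform $h$ of weight $4$ whose level away from $17$ divides $2$. The character of $h$ is trivial on $G_K$, so it is $1$ or $\chi_{17}$.

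Because $A_{t,5}$ is unramified at $\sqrt{17}$, inertia at $17$ acts through a group of order at most $2$. Suppose the character were trivial. Then inertia would act by the scalars $\pm1$, and one of $\rho$, $\rho\otimes\chi_{17}$ would come from a form in $S_4(\Gamma_0(2))=0$. So the character is $\chi_{17}$, inertia acts through $\operatorname{diag}(1,-1)$, and the level of $h$ divides $34$.

Finally, $3$ is inert in $K$, so \eqref{eq:trA} reads $a_3(h)^2+2\cdot3^3=50$. Hence $a_3(h)^2=-4$, and (T3) identifies $h$ with $f$.
\end{proof}

Inserting this into \eqref{eq:countZ} counts five-step walks over finite fields.

\begin{corollary}
Let $t=-7$ and $p\nmid14$, or let $p\nmid34$ and let $t\in\FF_p$ be a root of $t^2-66t+1$. With the corresponding forms from \eqref{eq:table}, the equation $F_5=t$ has exactly
\[
p^3-5p^2+5p-19-a_p(f)-5p\,a_p(g)
\]
solutions in $T_5(\FF_p)$.
\end{corollary}

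\section{A new evaluation for the moments $W_5$}\label{sec:series}

The point $\varphi=33-8\sqrt{17}$ lies in the disc $|\varphi|<1/25$ where $\sum W_5(2k)\varphi^k$ converges. There the last assertion of Theorem \ref{thm:hodge} has an explicit counterpart.

Let $y_0(z)=\sum W_4(2k)z^k$, and let $I_0$, $K_0$ be the modified Bessel functions. Summing the Bessel moment formulas of \cite{BBBG}, recalled in \cite[\S7]{BSWZ}, and using the series for $p_3$ in \cite[\S3]{BSWZ}, one has
\begin{align}
y_0\left(\frac s{64}\right)&=\frac{16}{\pi^2}\int_0^\infty rK_0(r)^3I_0(r)I_0(r\sqrt s)\,\md r &&(0\le s<4),\label{eq:b4}\\
\frac{p_3(x)}{x}&=\frac{6}{\pi^2}\int_0^\infty rK_0(r)^2I_0(r)I_0(rx)\,\md r &&(0<x<1).\label{eq:b3}
\end{align}

\begin{theorem}\label{thm:series}
For $x=\sqrt{17}-4$,
\begin{equation}\label{eq:series}
\sum_{k=0}^\infty\bigl(8\sqrt{17}\,k+5\sqrt{17}-10\bigr)W_5(2k)\,x^{2k+2}=5\,p_3(x).
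\end{equation}
\end{theorem}

\begin{proof}
Adding a step of length $\sqrt\lambda$ turns a function $h$ of the squared distance into
\[
M(t,\lambda)=\frac1\pi\int_0^\pi h\bigl(t+\lambda+2\sqrt{t\lambda}\cos\vartheta\bigr)\,\md\vartheta
=\frac1{2\pi i}\oint\frac{h(s)\,\md s}{\sqrt{s^2-2(t+\lambda)s+(t-\lambda)^2}} .
\]
Here $h$ is holomorphic near the segment joining the two branch points. The contour surrounds this segment, and the square root is asymptotic to $s$ at infinity. Put
\[
\Lambda(R)=\frac1{2\pi i}\oint h(s)R(s)\,Q_t(s)^{-3/2}\,\md s .
\]
Since $R_t=Q_t+t(s+1-t)+5(s+t-1)$, we have at $\lambda=1$
\[
\Lambda(Q_t)=M,\qquad\Lambda(s+1-t)=\partial_tM,\qquad\Lambda(R_t)=(1+t\partial_t+5\partial_\lambda)M .
\]

First take $t=x^{-2}=33+8\sqrt{17}$ and $h(s)=y_0(1/s)/s$. The branch points exceed $16$, and the binomial theorem gives
\[
M=\sum_{k=0}^\infty t^{-k-1}\sum_{a_1+\dots+a_5=k}\binom{k}{a_1,\dots,a_5}^2\lambda^{a_5}.
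\]
By symmetry, $5\partial_\lambda$ multiplies the $k$th term by $k$ at $\lambda=1$. With $L$ as in the proof of Theorem \ref{thm:hodge}, it follows that
\begin{equation}\label{eq:Lambda1}
\Lambda(R_t)=0,\qquad\Lambda(L)=-\sum_{k=0}^\infty(k+\kappa)W_5(2k)\,x^{2k+2}.
\end{equation}

Next take the parameter $t'=x^2$ and $h(s)=y_0(s/64)$, and denote the resulting objects by $M'$ and $\Lambda'$. The branch points now lie in $(0,4)$. By \eqref{eq:b4} and the addition theorem for $I_0$,
\[
M'=\frac{16}{\pi^2}\int_0^\infty rK_0(r)^3I_0(r)I_0(r\sqrt\lambda)I_0(r\sqrt{t'})\,\md r .
\]
Apply $1+t'\partial_{t'}+5\partial_\lambda$ at $\lambda=1$. From the integrand subtract the derivative of $\frac12r^2K_0(r)^3I_0(r)^2I_0(rx)$, whose integral is zero. This leaves
\[
\Lambda'(R_{t'})=\frac{24}{\pi^2}\int_0^\infty r^2K_0^2I_0\,(K_0I_0'-K_0'I_0)\,I_0(rx)\,\md r=\frac{4p_3(x)}{x},
\]
where we used the Wronskian $K_0I_0'-K_0'I_0=1/r$ and \eqref{eq:b3}.

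By Lemma \ref{lem:special}, our branches satisfy $Q_{t'}(64/s)^{1/2}=-8x\,Q_t(s)^{1/2}/s$. The substitution $s\mapsto64/s$ therefore gives $\Lambda'(R)=8x^{-3}\Lambda(R^*)$, and so
\begin{equation}\label{eq:Lambda2}
t\,\Lambda(R_{t'}^*)=\tfrac12\,p_3(x).
\end{equation}
Now apply $\Lambda$ to \eqref{eq:relation} with $\delta=\sqrt{17}$. Inserting \eqref{eq:Lambda1}, \eqref{eq:Lambda2} and $8\delta\kappa=5\delta-10$ yields \eqref{eq:series}.
\end{proof}

Numerically, both sides of \eqref{eq:series} are $0.22739\ldots$, which gives an independent check of \eqref{eq:relation}.

\end{document}
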